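# Finite-Size Scaling Limit and the Negative Binder Dip of the Mean-Field Three-State Potts Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical windows of the mean-field three-state Potts glass and the mean-field Ising spin glass are studied rigorously. At fixed $x=N^{1/3}(1-T^{-2})$, the overlaps multiplied by $N^{1/3}$ converge in law and in all moments, with error $O(N^{-1/3})$. The Binder parameter and the two non-self-averaging parameters therefore have smooth scaling functions. For large $x$, the Binder scaling function behaves as $-x^{-3}$ in the Potts case and as $+6x^{-6}$ in the Ising case. The negative dip seen in simulations of the Potts glass thus survives above the transition temperature as $N\to\infty$. The non-self-averaging parameters have strictly positive limits at every $x$. The proof compares the sizes $N$ and $N+1$ and uses no random matrix theory.

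## I. INTRODUCTION

Replica theory predicts that a continuous spin-glass transition can lead to different kinds of ordered state. The Sherrington–Kirkpatrick (SK) model shows full replica-symmetry breaking (RSB), while the mean-field three-state Potts glass shows one-step RSB [1]. In the units used below, both transitions lie at $T_{\rm g}=1$.

Hukushima and Kawamura [2] compared the two models by Monte Carlo simulation, following earlier work on the Potts case [3]. They found that the Binder parameter $g$ is positive in the SK model but develops a negative dip above $T_{\rm g}$ in the Potts glass. The non-self-averaging parameters $G$ and $A$ were positive and crossed near $T_{\rm g}$ in both models. The squared overlap followed the scaling form $N^{-2/3}f((T-T_{\rm g})N^{1/3})$. Their Potts data extend to $N=256$, which cannot decide whether a dip remains above $T_{\rm g}$ at large $N$.

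For the SK model, the critical window has long been described heuristically by a cubic integral over replica matrices [4]. Talagrand conjectured that $N^{2/3}$ times the mean squared overlap converges at $T_{\rm g}$ [5]. Du and Huang recently proved this and identified the overlap law at $T_{\rm g}$ in terms of the Airy point process [6]. Their comparison of Ising and spherical partition functions has since been extended to nearby temperatures [7]. It relies on the absence of a cubic term in the entropy of the overlap. In the Potts glass this term is present, and it is of order one in the critical window.

Much less has been proved for the Potts glass. Its limiting free energy is given by Panchenko's variational formula [8]. Kim showed that it equals the annealed value for $T^{-2}<\frac43\log2$, that is, for $T$ above about $1.04$ [9]. Dey and Kang studied fluctuations at fixed high temperature [10]. We know of no rigorous result in the critical window.

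In the present paper we prove finite-size scaling for both models, on both sides of $T_{\rm g}$ and with a rate of convergence. We then determine the high-temperature tails of the scaling functions, which establishes the negative dip, and show that self-averaging fails throughout the window.

## II. MODELS

The Hamiltonian is
$$
\mathcal H=-p\sum_{i<j}J_{ij}\,\delta_{n_i,n_j},\qquad n_i\in\{1,\dots,p\},
$$
with independent centered Gaussian couplings of variance $1/N$. We take $p=2$ (the SK model) or $p=3$, and put $d=p-1$.

We represent the states by the vertices $S$ of a regular simplex in $\mathbb R^d$, normalized so that $S_i\cdot S_j=p\delta_{n_i,n_j}-1$. The uniform average over spins is written $\operatorname{Av}$. Thus $\operatorname{Av}S=0$ and $\operatorname{Av}SS^\top=I$. For matrices, the dot and the norm are the entrywise (Frobenius) ones.

For replicas $\sigma^a=(S_i^a)_{i\le N}$, the overlaps are
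$$
R_{ab}=\frac1N\sum_iS_i^a(S_i^b)^\top,\qquad R_{aa}=I+D_a .
$$
The matrix $D_a$ is symmetric and traceless. It vanishes for $p=2$ and encodes the magnetization for $p=3$.

Put $t=T^{-2}$. After adding a random term independent of the configuration, $-\mathcal H/T$ is a centered Gaussian field $H$ with
$$
\mathbb E\,H(\sigma^1)H(\sigma^2)=\tfrac12Nt\|R_{12}\|^2. \tag{1}
$$
We write $\langle\cdot\rangle$ for the thermal average and $\nu_N=\mathbb E\langle\cdot\rangle$. The scaling variables are
$$
h=N^{-1/3},\quad t=1-xh,\quad \xi_{ab}=R_{ab}/h\ \ (a\ne b),\quad K_{ab}=\|\xi_{ab}\|^2,\quad \zeta_a=N^{1/2}D_a .
$$
We always assume $|t-1|\le1/10$.

The order parameter of Ref. [2] is $q=\|R_{12}\|/d$. Its three dimensionless parameters are
$$
g=\frac{d^2}{2}\Big(1+\frac2{d^2}-\frac{\nu_N(K_{12}^2)}{\nu_N(K_{12})^2}\Big),
$$
$$
G=\frac{\nu_N(K_{12}K_{34})-\nu_N(K_{12})^2}{\nu_N(K_{12}^2)-\nu_N(K_{12})^2},\qquad
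A=\frac{\nu_N(K_{12}K_{34})}{\nu_N(K_{12})^2}-1 .
$$

A *test function* is a smooth function of finitely many $\xi_{ab}$, and of $\zeta_a$ where indicated, whose derivatives of all orders grow at most polynomially. The positive constants $c,C$ may change from line to line and may depend on the test function.

## III. ANALYTICAL RESULTS

**Theorem.** *Let $p=2$ or $3$.*

*(i) For every real $x$ there is a probability law $\nu_*$ of the array $(\xi_{ab})$ such that, for every test function $f(\xi)$,*
$$
|\nu_N(f)-\nu_*(f)|\le CN^{-1/3},
$$
*uniformly for bounded $x$. The quantities $N^{2/3}\nu_N(q^2)$, $g$, $G$ and $A$ converge at the same rate to smooth functions $\chi_*(x)>0$, $g_*(x)$, $G_*(x)$ and $A_*(x)$.*

*(ii) As $x\to+\infty$,*
$$
g_*(x)=\begin{cases}6x^{-6}+O(x^{-9}),&p=2,\\ -x^{-3}+O(x^{-6}),&p=3.\end{cases}
$$
*For $p=3$ there are $x_0,c>0$ such that $g<0$ whenever $x_0\le x\le N^c$ and $N$ is large. Moreover,*
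$$
\limsup_{N\to\infty}\ \inf_{T>1}g(T,N)<0 .
$$

*(iii) $G_*(x)>0$ and $A_*(x)>0$ for every real $x$. As $x\to+\infty$,*
$$
G_*(x)=6d^2x^{-6}+O(x^{-9}),\qquad A_*(x)=12x^{-6}+O(x^{-9}).
$$

We first bound the overlap up to a logarithmic factor. We then show that adding one spin at fixed $x$ changes every average by about $N^{-4/3}$. This change is summable in $N$, which gives the limit and also removes the logarithm.

### A. Bounds on the overlap

For a positive semidefinite $d\times d$ matrix $P$, put
$$
\ell_P(y)=\operatorname{Av}\exp\big(y\cdot P^{1/2}S-\tfrac12S\cdot PS\big),
$$
and let $y$ be a standard Gaussian vector.

**Lemma 1.** *There are $s\in(0,1)$ and $c>0$ such that, for $\|P\|\le3$,*
$$
\log\mathbb E\,\ell_P^{1+s}\le s\Big(\frac{1+s}{4}\|P\|^2-c\|P\|^3\Big).
$$

*Proof.* The function $\ell_P$ is the density, relative to the standard Gaussian law, of the observation $P^{1/2}S+y$ of a uniform spin. Let $\hat S$ be the conditional mean of $S$ given this observation. Put
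$$
\Gamma(P)=\mathbb E\,\hat S\hat S^\top,\qquad \psi(P)=\mathbb E\,\ell_P\log\ell_P .
$$
Two standard properties of the Gaussian channel are that $\nabla\psi=\Gamma/2$ and that $\Gamma$ is nondecreasing in the matrix order [11].

By symmetry, $\Gamma(rI)=\gamma(r)I$. We claim that
$$
\gamma(r)\le1-e^{-r}. \tag{2}
$$
This is a quantitative form of the inequality $\gamma(r)<r$ used by Sly for three colors [12].

For $p=2$, the bound $\cosh u\le e^{u^2/2}$ and Jensen's inequality give
$$
1-\gamma(r)=e^{-r/2}\,\mathbb E\operatorname{sech}(\sqrt r\,y)\ge e^{-r}.
$$
For $p=3$, let $X_1,X_2,X_3$ be the three values of $\sqrt r\,y\cdot S$. Their sum is zero. The conditional probabilities are $\pi_j=e^{X_j}/\sum_ke^{X_k}$, and $1-|\hat S|^2/2=3\sum_{j<k}\pi_j\pi_k$. Since $\ell_{rI}=\frac13e^{-r}\sum_ke^{X_k}$,
$$
1-\gamma(r)=e^{-r}\,\mathbb E\,\frac{\sum_ke^{-X_k}}{\sum_ke^{X_k}} .
$$
The reflection $y\to-y$ inverts the ratio, so its mean is at least one. This proves (2).

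Now let $P_r$ be $P$ with its eigenvalues capped at $r$. Then $P_r\preceq rI$, and $dP_r/dr$ is the projection on the eigenvalues of $P$ above $r$. Integrating along this path and using (2) gives
$$
\psi(P)\le\tfrac12\operatorname{tr}(P-I+e^{-P})\le\tfrac14\|P\|^2-c\|P\|^3 .
$$

Taylor's formula in $s$ and the inequality $\ell\log^2\ell\le(\ell-1)^2$ give
$$
\ell^{1+s}\le\ell+s\,\ell\log\ell+\tfrac12s^2\big((\ell-1)^2+|\ell-1|^3\big).
$$
With two independent spins $S,S'$,
$$
\mathbb E(\ell_P-1)^2=\operatorname{Av}e^{S\cdot PS'}-1=\tfrac12\|P\|^2+O(\|P\|^3).
$$
Also $|\ell_P-1|\le C\|P\|e^{C|y|}$, because $\operatorname{Av}S=0$. Hence
$$
\mathbb E\,\ell_P^{1+s}\le1+s\psi(P)+\tfrac14s^2\|P\|^2+Cs^2\|P\|^3,
$$
and the lemma follows for small $s$. ∎

**Proposition 2.** *Let $N\ge2$ and $\Lambda=\log N+N(t-1)_+^3$. For $r>0$,*
$$
\nu_N(\|R_{12}\|\ge r)\le e^{C\Lambda-cNr^3},\qquad \nu_N(\|D_1\|^2>r)\le e^{C\Lambda-cNr}.
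$$

Fractional moments at fixed overlap have been used in a similar way for the SK model [5] and for spiked matrices [13]. We need two published inequalities.

- *Kahane's inequality* [14]. Let $X,Y$ be centered Gaussian fields on a finite set, with the covariance of $X$ entrywise at least that of $Y$. For weights $m_\sigma\ge0$ and $0<s<1$,
$$
\mathbb E\Big(\sum_\sigma m_\sigma e^{X_\sigma-\mathbb EX_\sigma^2/2}\Big)^s\le\mathbb E\Big(\sum_\sigma m_\sigma e^{Y_\sigma-\mathbb EY_\sigma^2/2}\Big)^s .
$$
- *Chen's convexity theorem* [15]. If $F$ is a convex function of a standard Gaussian vector and has finite exponential moments, then $\lambda\mapsto\lambda^{-1}\log\mathbb Ee^{\lambda F}$ is convex on the real line.

*Proof. Step 1: fixed overlap.* Put $w=e^{H-\mathbb EH^2/2}$. The overlap takes at most $(N+1)^9$ values $Q$. For each of them define
$$
Z_Q(\sigma)=\operatorname{Av}_{\sigma'}\,w(\sigma')\,1\{R(\sigma',\sigma)=Q\}.
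$$
We claim that
$$
\mathbb E\operatorname{Av}\big(wZ_Q^s\big)\le\exp\big(CN(t-1)_+^3-cN\|Q\|^3\big). \tag{3}
$$
Weighting the disorder by $w(\sigma)$ shifts $H(\sigma')$ by the covariance (1). The left side therefore equals $e^{sNt\|Q\|^2/2}\,\mathbb E\operatorname{Av}Z_Q^s$.

Write $tQ=PO$, with $P$ positive semidefinite and $O$ orthogonal. Then $\|P\|=t\|Q\|<3$. Let $X$ be $H$ plus an independent Gaussian constant of variance $Nt\|Q\|^2/2$. Let $Y(\sigma')=\sum_iy_i\cdot P^{1/2}S_i'$, with independent standard Gaussian vectors $y_i$. The two covariances differ by $\frac12Nt\|R-P/t\|^2\ge0$, so Kahane's inequality applies. The added constant costs a factor $e^{s(1-s)Nt\|Q\|^2/4}$.

After this comparison we use
$$
1\{R(\sigma',\sigma)=Q\}\le\exp\Big(\sum_iS_i'\cdot POS_i-Nt\|Q\|^2\Big).
$$
All averages now factorize over sites. The left side of (3) is at most
$$
e^{-s(1+s)Nt\|Q\|^2/4}\Big(\mathbb E\operatorname{Av}\ell_P(y+P^{1/2}OS)^s\Big)^N .
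$$
The vector $y+P^{1/2}OS$ has relative density $\ell_{O^\top PO}(O^\top y)$. By Hölder's inequality and Lemma 1, the quantity in parentheses is at most $\exp\big(s(\frac{1+s}4\|P\|^2-c\|P\|^3)\big)$. The total exponent is therefore at most
$$
sN\Big(\frac{1+s}4\,t(t-1)\|Q\|^2-c\|Q\|^3\Big),
$$
which proves (3).

*Step 2: magnetization.* Define
$$
L=\operatorname{Av}e^{H-Ntd/4}=\operatorname{Av}\big(w\,e^{Nt\|D\|^2/4}\big),
$$
and let $L_\rho$ be the part coming from $\|D\|^2\le\rho$.

For $p=3$, the three matrices $SS^\top-I$ form a centered equilateral triangle of side $\sqrt6$. Hoeffding's lemma gives $\operatorname{Av}e^{B\cdot(SS^\top-I)}\le e^{3\|B\|^2/4}$. A Gaussian linearization in the plane of the triangle then gives $\operatorname{Av}e^{0.3N\|D\|^2}\le10$. Since $t/4\le0.275$,
$$
\mathbb E(L-L_\rho)\le10\,e^{-N\rho/40}. \tag{4}
$$
Also $\operatorname{Av}\|D\|^2\le2/N$, so $\mathbb EL_{4/N}\ge1/2$. Both bounds are trivial for $p=2$.

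*Step 3: negative moments.* Subadditivity of $u\mapsto u^s$ gives
$$
L_\rho^{1+s}\le e^{2N\rho}\sum_Q\operatorname{Av}(wZ_Q^s).
$$
By (3), the function $\Phi(\lambda)=\lambda^{-1}\log\mathbb EL_{4/N}^\lambda$ satisfies $\Phi(1+s)\le C\Lambda$. It also satisfies $\Phi(1)\ge-\log2$. Since $\log L_{4/N}$ is convex in the disorder, $\Phi$ is convex, and so $\Phi(-2)\ge-C\Lambda$. Thus
$$
\mathbb EL^{-2}\le e^{C\Lambda}. \tag{5}
$$

*Step 4: conclusion.* By the Cauchy–Schwarz inequality,
$$
\nu_N(\|D_1\|^2>r)^2\le\mathbb E(L-L_r)\;\mathbb EL^{-1}.
$$
With (4) and (5), this is the second bound.

Let $E_Q$ be the event that $R_{21}=Q$ and $\|D_1\|^2,\|D_2\|^2\le\rho$. In $L^2\langle1_{E_Q}\rangle$, the average over the second replica is at most
$$
\min(L,e^{N\rho}Z_Q)\le L^{1-s}(e^{N\rho}Z_Q)^s .
$$
Hence $L^{1+s}\langle1_{E_Q}\rangle\le e^{2N\rho}\operatorname{Av}(wZ_Q^s)$. Let $E$ be the union of the $E_Q$ with $\|Q\|\ge r$. Then
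$$
\nu_N(E)^2\le\mathbb E\big(L^{1+s}\langle1_E\rangle\big)\,\mathbb EL^{-1-s}\le e^{2N\rho+C\Lambda-cNr^3}.
$$
Take $\rho$ to be a small multiple of $r^3$, and use the second bound to remove the restriction on $D_1,D_2$. ∎

In particular, for every $k$,
$$
\nu_N(\|\xi_{12}\|^k)\le C\Lambda^{k/3},\qquad \nu_N(\|\zeta_1\|^k)\le C\Lambda^{k/2},\qquad \Lambda=\log N+(-x)_+^3 . \tag{6}
$$

### B. Adding one spin

We use the cavity method [5,16], with the following notation for replica sums. Let $f$ depend on replicas $1,\dots,n$, and multiply it by a sum over labels in $\{1,\dots,M\}$. By exchangeability, the average of the product is a polynomial in $M$ for large $M$. A star on the sum means that this polynomial is evaluated at $M=0$.

The result is a finite combination of ordinary averages. A term with $k$ distinct new labels has weight $(-n)(-n-1)\cdots(-n-k+1)$. Products of starred sums are read as multiple sums. Identities valid for all $M$ hold for starred sums, and $\sum^*1=0$. No analytic continuation of the partition function is involved.

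Suppose that the covariance of the Hamiltonian is interpolated linearly in $r\in[0,1]$, with total increment $c(\sigma,\sigma')$. Repeated Gaussian integration by parts gives
$$
\frac{d^j}{dr^j}\nu_r(F)=\nu_r(F\mathcal C^j),\qquad \mathcal C=\frac12\sum\nolimits^*_{a,b}c(\sigma^a,\sigma^b). \tag{7}
$$

We interpolate from the $N$-spin system, with an additional free spin $\epsilon$, to the $(N+1)$-spin system **at the same $x$**. The variance per bond changes from $\theta=N^{-1}-xN^{-4/3}$ to its value $\theta'$ at $N+1$. Up to a constant,
$$
c(\sigma^a,\sigma^b)=\theta'N\,\epsilon^a\cdot R_{ab}\epsilon^b+\tfrac12(\theta'-\theta)N^2\|R_{ab}\|^2,
$$
where $\theta'N=t+O(h^3)$ and $(\theta'-\theta)N^2=-1+\frac43xh+O(h^3)$.

This increment is uniformly bounded. By (7) and Gronwall's inequality, $\nu_r(F)\le C\nu_0(F)$ for $F\ge0$. All Taylor remainders can therefore be estimated in the $N$-spin system. We write $\mathcal O(h^a)$ for a term whose contribution is at most
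$$
Ch^a(1+|x|)^C\,\nu_N\big((1+\|\xi_{12}\|+\|\zeta_1\|)^C\big). \tag{8}
$$

Put $\eta_{ab}=\epsilon^a(\epsilon^b)^\top$ and $\Delta_a=\epsilon^a(\epsilon^a)^\top-I$, and define
$$
\mathcal Q=\sum\nolimits^*_{a<b}\eta_{ab}\cdot\xi_{ab},\qquad \mathcal D=\tfrac12\sum\nolimits^*_a\Delta_a\cdot\zeta_a,
$$
$$
V=\sum\nolimits^*_{a<b}K_{ab},\qquad U=\sum\nolimits^*_a\|\zeta_a\|^2,\qquad W=\operatorname{Av}\mathcal Q^3 .
$$
Here $\operatorname{Av}$ acts on the new spins. Under it, the entries of the $\eta_{ab}$ with $a<b$ and the two coordinates of each $\Delta_a$ (for $p=3$) are centered and orthonormal. In particular, $\operatorname{Av}\mathcal Q^2=V$, $\operatorname{Av}\mathcal D^2=U/4$ and $\operatorname{Av}\mathcal Q\mathcal D=0$.

In this notation,
$$
\mathcal C=th\,\mathcal Q+th^{3/2}\mathcal D-\tfrac12h^2\big(1-\tfrac43xh\big)V-\tfrac14h^3U+\mathcal O(h^4).
$$
The scaled overlaps of the larger system are
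$$
\xi'=\xi+h^2\eta-\tfrac23h^3\xi+\mathcal O(h^5),\qquad \zeta'=\zeta+h^{3/2}\Delta+\mathcal O(h^3).
$$
Taylor's formula in $r$ gives
$$
\nu_{N+1}(F)=\nu_N\Big(\operatorname{Av}F(\xi',\zeta',\epsilon)\big(1+\mathcal C+\tfrac12\mathcal C^2+\tfrac16\mathcal C^3\big)\Big)+\mathcal O(h^4). \tag{9}
$$
We apply (9) three times, abbreviating $\nu_N$ to $\nu$.

**Magnetization.** This step is needed only for $p=3$. Let $F(\xi,\zeta)$ be a test function with values in the traceless symmetric matrices. Symmetry between sites gives
$$
\nu_{N+1}(F\cdot\zeta_1)=(N+1)^{1/2}\,\nu_{N+1}(F\cdot\Delta_1).
$$
By (9), the left side is $\nu(F\cdot\zeta_1)+\mathcal O(h)$, while
$$
\nu_{N+1}(F\cdot\Delta_1)=h^{3/2}\nu\big(\tfrac t2F\cdot\zeta_1+\operatorname{div}_{\zeta_1}F\big)+\tfrac12h^2\nu\big(F\cdot\operatorname{Av}\Delta_1\mathcal Q^2\big)+\mathcal O(h^{5/2}).
$$
Therefore
$$
\nu(F\cdot\zeta_1)=2\nu(\operatorname{div}_{\zeta_1}F)+h^{1/2}\nu\big(F\cdot\operatorname{Av}\Delta_1\mathcal Q^2\big)+\mathcal O(h). \tag{10}
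$$
Taking $F=F(\xi)$ shows that **every term linear in $\zeta$ has average $\mathcal O(h^{1/2})$**. Taking $F=f(\xi)\zeta_1$ then gives $\nu(f\|\zeta_1\|^2)=4\nu(f)+\mathcal O(h)$. The same holds for every label, and $\sum^*1=0$, so
$$
\nu(fU)=\mathcal O(h). \tag{11}
$$

**Change of size.** For a test function $f(\xi)$, the successive terms of (9) are
$$
\begin{aligned}
\operatorname{Av}f(\xi')&=f-\tfrac23h^3\,\xi\cdot\nabla f,\\
\operatorname{Av}f(\xi')\,\mathcal C&=h^3\,\xi\cdot\nabla f-\tfrac12h^2\big(1-\tfrac43xh\big)fV-\tfrac14h^3fU,\\
\tfrac12\operatorname{Av}f(\xi')\,\mathcal C^2&=\tfrac12t^2h^2fV+\tfrac18h^3fU,\\
\tfrac16\operatorname{Av}f(\xi')\,\mathcal C^3&=\tfrac16h^3fW+\tfrac12h^{7/2}f\operatorname{Av}\mathcal Q^2\mathcal D,
\end{aligned}
$$
each up to $\mathcal O(h^4)$. The last term is linear in $\zeta$. Using (11) and $t^2=1-2xh+x^2h^2$, we obtain
$$
\nu_{N+1}(f)-\nu_N(f)=\tfrac13h^3\,\nu\big(\xi\cdot\nabla f-xfV+\tfrac12fW\big)+\mathcal O(h^4). \tag{12}
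$$

**Overlap.** Let $F(\xi)$ be a matrix-valued test function. Symmetry between sites gives
$$
\nu_{N+1}(F\cdot\xi_{12})=(N+1)^{1/3}\,\nu_{N+1}(F\cdot\eta_{12}).
$$
By (12), the left side is $\nu(F\cdot\xi_{12})+\mathcal O(h^3)$. By (9),
$$
\begin{aligned}
\nu_{N+1}(F\cdot\eta_{12})={}&th\,\nu(F\cdot\xi_{12})+h^2\nu\big(\operatorname{div}_{\xi_{12}}F+\tfrac12F\cdot\operatorname{Av}\eta_{12}\mathcal Q^2\big)\\
&+h^{5/2}\nu\big(F\cdot\operatorname{Av}\eta_{12}\mathcal Q\mathcal D\big)+\mathcal O(h^3).
\end{aligned}
$$
The term of order $h^{5/2}$ is again linear in $\zeta$. Since $1-t=xh$,
$$
x\,\nu(F\cdot\xi_{12})=\nu(\operatorname{div}_{\xi_{12}}F)+\tfrac12\nu\big(F\cdot\operatorname{Av}\eta_{12}\mathcal Q^2\big)+\mathcal O(h). \tag{13}
$$

### C. The scaling limit

Apply (13) to the pair $(a,b)$ with $F=f\xi_{ab}$, and take the starred sum over $a<b$. The divergence is $d^2f+\xi_{ab}\cdot\nabla_{ab}f$, and its first term sums to zero. The result is
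$$
x\,\nu(fV)=\nu(\xi\cdot\nabla f)+\tfrac12\nu(fW)+\mathcal O(h).
$$
This cancels the whole leading term of (12), and leaves
$$
\nu_{N+1}(f)-\nu_N(f)=\mathcal O(N^{-4/3}). \tag{14}
$$

By (6) and (8), these differences are summable. Thus $\nu_N(f)$ has a limit $\nu_*(f)$, and
$$
|\nu_N(f)-\nu_*(f)|\le CN^{-1/3}(\log N+|x|)^C. \tag{15}
$$
In particular, all moments of $\xi_{12}$ are bounded in $N$, uniformly for bounded $x$. The arrays are tight, and $\nu_*$ is integration against their limiting law.

Taking $F=\|\zeta_1\|^{2k-2}\zeta_1$ in (10) gives $\nu(\|\zeta_1\|^{2k})=4k\,\nu(\|\zeta_1\|^{2k-2})+o(1)$. Hence the moments of $\zeta_1$ are bounded too. The last factor in (8) is therefore bounded, and summing (14) again gives the error $CN^{-1/3}$.

Equation (7) also gives $\partial_x\nu_N(f)=-\frac12\nu_N(fV)-\frac h4\nu_N(fU)$. The right side converges locally uniformly. So $\nu_*(f)$ is smooth in $x$, with
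$$
\partial_x\nu_*(f)=-\tfrac12\nu_*(fV). \tag{16}
$$
In the limit, (13) becomes the exact identity
$$
x\,\nu_*(F\cdot\xi_{12})=\nu_*(\operatorname{div}_{\xi_{12}}F)+\nu_*\Big(F\cdot\Big(\tfrac12B(\xi_{12})+\sum\nolimits^*_{c\ne1,2}\xi_{1c}\xi_{c2}\Big)\Big), \tag{17}
$$
where $B(\xi)=\operatorname{Av}\eta_{12}(\eta_{12}\cdot\xi)^2$.

It follows that **no nonzero polynomial in the overlaps vanishes $\nu_*$-almost surely**. Indeed, suppose that $P$ does, and take $F=P\nabla_{ab}P$ in (17) for the pair $(a,b)$. Every term contains the factor $P$, except $\nu_*(\|\nabla_{ab}P\|^2)$. All derivatives of $P$ thus vanish almost surely, and induction on the degree gives $P=0$.

Consequently $K_{12}$ has positive mean and positive variance under $\nu_*$. The denominators of $g$, $G$ and $A$ stay away from zero for bounded $x$. This proves part (i).

### D. The Binder parameter

For large $x$, choose $N$ in (15) to be a sufficiently high power of $x$. Together with (6), this gives
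$$
\nu_*(\|\xi_{12}\|^k)\le C(\log x)^{k/3}. \tag{18}
$$

Write (17) in the variables $\sqrt x\,\xi$. It expresses a moment of degree $k$ through moments of degree $k-2$, plus $x^{-3/2}$ times moments of degree $k+1$. Iterate, stopping each term when it is constant or has collected $j$ factors $x^{-3/2}$. By (18), the terms of the second kind are $O(x^{k/2-j}(\log x)^C)$. Since $j$ is arbitrary, each moment has a full asymptotic expansion, determined by the recursion.

The coefficients can be evaluated with Wick's rule. For an integer number $M$ of replicas, the normalized formal expansion of the weight $\exp(-xV/2+W/6)$ satisfies the same recursion with ordinary sums, by Gaussian integration by parts. The coefficients of that recursion are polynomials in $M$, and at $M=0$ it is (17). Cumulants under $\nu_*$ are therefore asymptotic to the sums of connected graphs of this weight, evaluated at $M=0$.

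Each line carries a factor $1/x$. The vertices are given by
$$
\frac W6=\sum_{a<b<c}\operatorname{tr}(\xi_{ab}\xi_{bc}\xi_{ca})+\frac16\sum_{a<b}\sum_{\alpha,\beta,\gamma}\tau_{\alpha\beta\gamma}\,\xi_{ab}^\alpha\xi_{ab}^\beta\xi_{ab}^\gamma .
$$
Here Greek indices label the $d^2$ matrix entries, and $\tau_{\alpha\beta\gamma}=\operatorname{Av}\eta_{12}^\alpha\eta_{12}^\beta\eta_{12}^\gamma$. For $p=2$ we have $\tau=0$. For $p=3$,
$$
\sum_\alpha\tau_{\alpha\alpha\gamma}=0,\qquad \sum_{\alpha,\beta,\gamma}\tau_{\alpha\beta\gamma}^2=\big(\operatorname{Av}(S\cdot S')^3\big)^2=4 . \tag{19}
$$

The law $\nu_*$ is invariant under permutations of the colors in any one replica. Hence the $\xi_{ab}$ are centered, different pairs are uncorrelated, and the covariance of $\xi_{12}$ is a multiple of the identity. Writing $\operatorname{cum}$ for the joint cumulant, we get
$$
g_*=-\frac{d^2\kappa}{2\,\nu_*(K_{12})^2},\qquad \kappa=\sum_{\alpha,\beta}\operatorname{cum}\big(\xi_{12}^\alpha,\xi_{12}^\alpha,\xi_{12}^\beta,\xi_{12}^\beta\big),
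$$
with $\nu_*(K_{12})=d^2x^{-1}(1+O(x^{-3}))$.

Graphs for a fourth cumulant with two, four and six vertices have order $x^{-5}$, $x^{-8}$ and $x^{-11}$, respectively. A graph with two vertices is a tree with two external legs at each vertex. A graph with four vertices has one loop. It either contains a vertex with two external legs, or is a ring with one external leg at each vertex.

**SK model.** No vertex can carry two legs $\xi_{12}$, so the leading graphs are the rings. They are generated by integrating over $(\xi_{1c},\xi_{2c})$ at fixed $\xi_{12}$. Each label $c$ gives $(1-\xi_{12}^2/x^2)^{-1/2}$, and there are $M-2=-2$ such labels. The quartic term of the logarithm is thus $-\xi_{12}^4/(2x^4)$. Attaching the four external lines gives
$$
\kappa=-12x^{-8}+O(x^{-11}),\qquad g_*=6x^{-6}+O(x^{-9}).
$$

**Potts glass.** The trees with two $\tau$ vertices now contribute. By (19),
$$
\kappa=x^{-5}\sum_{\alpha,\beta,\gamma}\big(\tau_{\alpha\alpha\gamma}\tau_{\beta\beta\gamma}+2\tau_{\alpha\beta\gamma}^2\big)+O(x^{-8})=8x^{-5}+O(x^{-8}),
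$$
so that $g_*=-x^{-3}+O(x^{-6})$.

Choose $x_0$ so that $g_*(x)\le-x^{-3}/2$ for $x\ge x_0$. For $x\le N^c$ with $c$ small, the errors (15) are negligible against the relevant powers of $1/x$, so $g<0$ there. At $x=x_0$ we have $T>1$ and $g\to g_*(x_0)<0$. This proves part (ii).

### E. The parameters $G$ and $A$

**Large $x$.** The common numerator of $G_*$ and $A_*$ is
$$
\kappa'=\sum_{\alpha,\beta}\operatorname{cum}\big(\xi_{12}^\alpha,\xi_{12}^\alpha,\xi_{34}^\beta,\xi_{34}^\beta\big).
$$
No vertex can carry both a leg $\xi_{12}$ and a leg $\xi_{34}$. A vertex with two equal external legs gives zero after summation, by (19). The leading graphs are therefore rings. Each of their lines must be an overlap between $\{1,2\}$ and $\{3,4\}$.

These overlaps form a $2d\times2d$ matrix. Put
$$
\mathbf a=\begin{pmatrix}0&\xi_{12}\\ \xi_{21}&0\end{pmatrix},\qquad \mathbf b=\begin{pmatrix}0&\xi_{34}\\ \xi_{43}&0\end{pmatrix}.
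$$
The Gaussian integral over that matrix is $\det\big(I-(\mathbf a\otimes I+I\otimes\mathbf b)/x\big)^{-1/2}$. The mixed quartic term of its logarithm is
$$
\tfrac34x^{-4}\operatorname{tr}\mathbf a^2\operatorname{tr}\mathbf b^2=3x^{-4}K_{12}K_{34}.
$$
Attaching the external lines gives $\kappa'=12d^4x^{-8}+O(x^{-11})$. The mean and variance of $K_{12}$ are $d^2/x$ and $2d^2/x^2$, up to factors $1+O(x^{-3})$. The expansions in part (iii) follow.

**Positivity.** Suppose that $A_*(x_1)=0$ for some $x_1$. Let $\mu=\nu_*(K_{12})$ at $x_1$, and put $\tilde K=K-\mu$.

At size $N$, regard $K$ and $\tilde K$ as symmetric operators on $L^2$ of the Gibbs measure, with inner product $(\cdot,\cdot)$. The operator $K$ is positive semidefinite. Put $Y=\tilde K1$. Our assumption says that $\langle Y\rangle\to0$ in probability. All moments are bounded, so convergence in probability can be used inside averages.

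The function $x\mapsto\nu_*(\tilde K_{12}\tilde K_{34})$ is nonnegative and vanishes at $x_1$. By (16), $\nu_*(\tilde K_{12}\tilde K_{34}V)=0$ there. A term of $V$ that avoids either pair leaves a factor $\langle Y\rangle$ and vanishes. The four remaining terms each equal $\nu_*(\tilde K_{12}\tilde K_{34}K_{13})$. Thus $(Y,KY)\to0$, and
$$
\langle Y^2\rangle=(Y,K1)-\mu\langle Y\rangle\le(Y,KY)^{1/2}(1,K1)^{1/2}+\mu|\langle Y\rangle|\to0 .
$$

The nonnegative function $\nu_*(\tilde K_{12}\tilde K_{13})$ therefore also vanishes at $x_1$. In its derivative only the term $K_{23}$ survives, so $\operatorname{tr}(\tilde KK\tilde K)\to0$.

Let $v$ be a unit eigenvector of $\tilde K$ with eigenvalue $\lambda$. Then $(v,Kv)=\lambda+\mu\langle v\rangle^2\ge0$ and $\lambda\langle v\rangle=(v,Y)$. If $\lambda>0$, this gives $\lambda^3\le\operatorname{tr}(\tilde KK\tilde K)$. If $\lambda<0$, it gives $|\lambda|^3\le\mu\langle Y^2\rangle$. So the operator norm of $\tilde K$ tends to zero.

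Let $\mathcal P$ be the set of polynomials in the overlaps other than $\xi_{12}$. A monomial in $\mathcal P$ is a product of a factor not involving replica 1 and a factor not involving replica 2. The operator bound gives $\nu_*(\tilde K_{12}P)=0$ for all $P\in\mathcal P$.

Put $\delta=\det\xi_{23}$. We claim that, for every monomial $u$ of degree $j$ in $\xi_{12}$,
$$
\nu_*(\tilde K_{12}\,u\,\delta^jP)=0\qquad(P\in\mathcal P). \tag{20}
$$
The case $j=0$ was just shown. Given (20), apply (17) to the pair $(1,3)$ with $F=\tilde K_{12}u\,\delta^j\Pi$, where $\Pi$ is a matrix with entries in $\mathcal P$. Every term vanishes by (20), except the one with $c=2$. Hence
$$
\nu_*\big(\tilde K_{12}u\,\delta^j\,\Pi\cdot(\xi_{12}\xi_{23})\big)=0 .
$$
Using the adjugate of $\xi_{23}$, we can choose $\Pi$ so that $\Pi\cdot(\xi_{12}\xi_{23})$ is $P\delta$ times any given entry of $\xi_{12}$. This proves (20) for $j+1$.

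Since $\tilde K_{12}$ is a polynomial of degree two in $\xi_{12}$, (20) yields $\nu_*(\tilde K_{12}^2\delta^2)=0$. But the nonzero polynomial $\tilde K_{12}\delta$ cannot vanish almost surely, by Sec. III C. This contradiction shows that $A_*>0$, and hence $G_*>0$, everywhere. The theorem is proved. ∎

## IV. DISCUSSION AND REMARKS

The theorem tells us how curves for different sizes are arranged. At a common temperature, the sizes $N$ and $bN$ correspond to $x$ and $b^{1/3}x$. At $T_{\rm g}$, their values of $g$, $G$ and $A$ agree up to $O(N^{-1/3})$. For large positive $x$, the parameters $G$ and $A$ decrease with size in both models, as does the Binder parameter of the SK model. The Binder parameter of the Potts glass instead rises towards zero from below.

The dip above $T_{\rm g}$ comes from the third moment of a single spin, through the tensor $\tau$. No property of the ordered state enters its derivation. This suggests reading such a dip as evidence for the additional cubic invariant, which need not by itself imply one-step RSB. Part (iii) proves, for these two models, the lack of self-averaging expected at a random critical point [17].

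Some questions remain open. We have not determined the limit of $g_*(x)$ as $x\to-\infty$ for $p=3$, where replica theory suggests the value $-1$ [2]. Nor have we determined the sign of $g_*(0)$, or shown that the curves cross transversally at $x=0$. The limiting law is constructed but is not given in closed form. For the SK model at $x=0$, Ref. [6] gives a more explicit description. The proof does not cover $p\ge4$.

In conclusion, the finite-size scaling observed in Ref. [2] holds for the three-state Potts glass throughout the critical window, with corrections at most of order $N^{-1/3}$. Its Binder parameter keeps a negative dip of order one above the transition, and its two non-self-averaging parameters have strictly positive limits.
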